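\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\tu}{\tilde u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of entire self-expanders]
{Classification of entire self-expanders for powers of $\sigma_k$ curvature in Minkowski space, without convexity}
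\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow of entire $k$-convex spacelike hypersurfaces in Minkowski space with speed $\s_k^{1/\al}$. For every $\al>0$, a self-expander is determined by its asymptotic cone and its trace at null infinity. For $\al>k$ the cone alone determines it, and proper self-expanders are in bijection with proper weakly $k$-convex cones, which may be nonconvex, nonsmooth and partly null. The Cheng--Yau theorem on hyperbolic affine spheres is the case $k=n$, $\al=n+2$. Existence for every such cone holds exactly when $\al\geq k$, and the cone determines the self-expander exactly when $\al>k$. For $\al\geq k$ we also prove long time existence of the flow, and its convergence to these self-expanders, with no convexity assumption and no curvature bound on the initial hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

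The Minkowski space $\R^{n,1}$, $n\geq2$, is $\R^{n+1}$ with the scalar product
\[\ip XY=X_1Y_1+\cdots+X_nY_n-X_{n+1}Y_{n+1}.\]
An entire spacelike hypersurface is the graph $\M_u$ of a smooth function $u:\R^n\to\R$ with $|Du|<1$. We write $\nu$ for its future unit normal and $\ka=(\ka_1,\dots,\ka_n)$ for its principal curvatures, which are nonnegative when $u$ is convex. Fix $1\leq k\leq n$, and let $\s_j$ be the $j$-th elementary symmetric polynomial. The hypersurface is \emph{$k$-convex} if $\ka$ lies in the G{\aa}rding cone $\Gamma_k=\{\s_1>0,\dots,\s_k>0\}$ at every point.

Our subject is the flow
\be\label{flow}
\frac{\p X}{\p t}=\s_k^{1/\al}\,\nu,\qquad \al>0,
\ee
whose speed is homogeneous of degree $p=k/\al$. Put $\la(t)=((1+p)t)^{1/(1+p)}$. The family $\la(t)\M$ solves \eqref{flow}, up to tangential motion, if and only if
\be\label{se}
\s_k(\ka[\M])=(-\ip X\nu)^\al,\qquad -\ip X\nu>0.
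\ee
By a \emph{self-expander} we mean an entire, spacelike, $k$-convex solution of \eqref{se}.

A hyperboloid of suitable radius is a self-expander. Wang and Xiao \cite{WX1} found many others: for $0<\al\leq k$ and positive $\varphi\in C^2(\mathbb S^{n-1})$ there is a strictly convex self-expander $\M_U$ with $U(x)-|x|\to\varphi(x/|x|)$ at infinity. In \cite{WX2} they showed that these attract the flows of strictly convex hypersurfaces with the same asymptotics and with two-sided bounds on $\s_k$. Other fully nonlinear flows in $\R^{n,1}$ are treated in \cite{ACFM,Bay09,LWY,QWW,WX3}, always with convex initial data. For the mean curvature flow no convexity is needed, by the work of Ecker \cite{Eck} and Lambert and Lotay \cite{LL}. For the Gauss curvature, self-expanders over convex cones were studied by Urbas \cite{Urb} in Euclidean space and by Loftin and Tsui \cite{LT} in affine geometry.

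Two questions remain. What are all the self-expanders? And is there a theory of the entire flow in the class of $k$-convex hypersurfaces, where \eqref{flow} is parabolic?

To state our answers we need some terms. Let $u:\R^n\to\R$ be $1$-Lipschitz.
\begin{itemize}
\item The \emph{trace at null infinity} of $u$ is
\[\varphi_u(\theta)=\lim_{r\to\infty}\big(u(r\theta)-r\big)\in[-\infty,\infty),\qquad \theta\in\mathbb S^{n-1}.\]
\item A \emph{cone} is a $1$-Lipschitz function that is positively homogeneous of degree one. The \emph{asymptotic cone} of $u$ is $\lim_{\mu\to\infty}u(\mu x)/\mu$, if this limit exists.
\item $u$ is \emph{weakly $k$-convex} if $\ka[\M_\psi](x)\in\overline\Gamma_k$ whenever a $C^2$ function $\psi$ touches $u$ from above at $x$ and $|D\psi(x)|<1$.
\item $u$ is \emph{proper} if, after a Lorentz transformation of its graph, $u(x)\to+\infty$ as $|x|\to\infty$.
\end{itemize}
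Every self-expander has an asymptotic cone, and this cone is weakly $k$-convex (see Subsection \ref{prelim}).

\begin{theo}\label{thm1}
For every $\al>0$, a self-expander $\M_U$ is determined by its asymptotic cone and by $\varphi_U$. If $\al>k$, it is determined by its asymptotic cone alone.
\end{theo}

\begin{theo}\label{thm2}
Let $\al\geq k$, and let $V$ be a proper, weakly $k$-convex cone. Then there is a unique self-expander $\M_U$ with asymptotic cone $V$ and $\varphi_U=\varphi_V$. It is strictly convex if $V$ is convex.

If $\al>k$, taking the asymptotic cone is a bijection from the proper self-expanders onto the proper, weakly $k$-convex cones.

If $\al<k$, there is a proper convex cone which is not the asymptotic cone of any self-expander.
\end{theo}

In the convex class, properness can be dropped.

\begin{coro}\label{cor}
Let $\al>k$. The map $U\mapsto\overline{DU(\R^n)}$ is a bijection from the convex self-expanders onto the closed convex subsets of $\overline B_1$ of dimension at least $k$. For $k=n$ this describes all self-expanders.
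\end{coro}

\begin{rmk}
The self-expanders of \cite{WX1} all have the asymptotic cone $|x|$. So the hyperboloid is the only self-expander with $U(x)/|x|\to1$ if and only if $\al>k$, and the threshold in Theorem \ref{thm1} is sharp.

For $k=n$ and $\al=n+2$, equation \eqref{se} reads $\det D^2U=(U-x\cdot DU)^{n+2}$. Corollary \ref{cor} then gives existence and uniqueness of the hyperbolic affine sphere asymptotic to a convex cone, as conjectured by Calabi and proved by Cheng and Yau \cite{CY} (see \cite{Lof} for the history).

For $k\leq n-2$, Theorem \ref{thm2} produces nonconvex self-expanders. For instance, let $V=\e\big(|x|-(\frac12+\e)x_n^2/|x|\big)$ with $\e$ small. On the unit sphere, $D^2V/\e$ has one zero eigenvalue, $n-2$ eigenvalues at least $1$, and one eigenvalue whose minimum is $-2\e$. So $V$ is proper and weakly $k$-convex, but not convex.
\end{rmk}

A \emph{solution} of \eqref{flow} is a function $u(x,t)$, continuous on $\R^n\times[0,\infty)$ and smooth for $t>0$, whose graphs $\M_t$, $t>0$, are spacelike, $k$-convex and move with normal speed $\s_k^{1/\al}$. Its initial value is necessarily $1$-Lipschitz and weakly $k$-convex.

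\begin{theo}\label{thm3}
Let $\al\geq k$, and let $u_0$ be $1$-Lipschitz, proper and weakly $k$-convex. If $\al=k$, assume also that $\M_{u_0}$ is smooth, spacelike and $k$-convex.
\begin{enumerate}
\item There is a unique solution $u$ with initial value $u_0$ and $\varphi_{u(\cdot,t)}=\varphi_{u_0}$ for all $t$. If $\al>k$, it is the only solution with initial value $u_0$. If $u_0$ is convex, so is $u(\cdot,t)$.
\item If $u_0$ has a proper asymptotic cone $V$, then $\M_t/\la(t)$ converges locally smoothly, as $t\to\infty$, to the self-expander of Theorem \ref{thm2}. If $u_0$ has no asymptotic cone, then $\M_t/\la(t)$ does not converge locally uniformly.
\end{enumerate}
\end{theo}

\begin{rmk}
To our knowledge, for $2\leq k<n$ this is the first long time existence theorem for \eqref{flow} with nonconvex entire initial data. It includes the flow by $\s_k^{1/k}$. We do not treat existence for nonconvex data when $\al<k$, existence for nonconvex cones that are not proper, or the flow of nonsmooth data other than cones when $\al=k$.
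\end{rmk}

The Legendre transform, on which \cite{WX1,WX2} rest, is not available here. For uniqueness we compare two flows through their Lorentzian distance, as Bonsante, Seppi and Smillie \cite{BSS} did for constant mean curvature. When $p<1$, a barrier that becomes null on a finite sphere bounds this distance with no condition at infinity. This is an analogue of the Herrero--Pierre theorem \cite{HP} on fast diffusion. For existence we smooth the initial data, place a large piece of it in a cocompact hypersurface, and prove local estimates. No boundary estimates are needed.

Section \ref{uniq} contains the proof of Theorem \ref{thm1}. The approximating flows are constructed in Section \ref{approx}, and their local estimates are established in Section \ref{local}. The remaining results are proved in Section \ref{final}. All arguments in Sections \ref{uniq}--\ref{local}, and the existence proofs in Section \ref{final}, are also valid for $n=1$. We use this for Corollary \ref{cor}.

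\section{Uniqueness of self-expanders}\label{uniq}

\subsection{Preliminaries}\label{prelim}
Let $F=\s_k^{1/k}$ and $\Phi=F^p$. Upper indices denote derivatives with respect to the second fundamental form $h_{ij}$. We compute in an orthonormal frame $e_i$ with $h_{ij}=\ka_i\delta_{ij}$ and $\ka_1\geq\dots\geq\ka_n$. On $\Gamma_k$ the function $F$ is concave, and
\be\label{alg}
\begin{gathered}
0<F^{11}\leq\dots\leq F^{nn},\qquad \sum F^{ii}\ka_i=F\leq n\ka_1,\\
\sum F^{ii}\geq1,\qquad F^{11}\ka_1\geq F/n;
\end{gathered}
\ee
see \cite{CNS,HMW}. Maclaurin's inequality gives $F(\mu)\geq(\prod\mu_i)^{1/n}$ when all $\mu_i>0$. By concavity $F(\mu)\leq\sum F^{ii}(\ka)\mu_i$, and the choice $\mu_i=1/F^{ii}$ yields
\be\label{det}
\prod F^{ii}\geq n^{-n}.
\ee
We will use throughout
\be\label{TA}
\cT:=\sum\Phi^{ii}\geq pF^{p-1},\qquad \cA:=\sum\Phi^{ii}\ka_i^2\geq\frac pn\Phi\ka_1 .
\ee

For $|\xi|<1$ let $g_\xi=I-\xi\otimes\xi$ and $w=\sqrt{1-|\xi|^2}$. Set $G(\xi,A)=w\Phi(\ka)$, where $\ka$ are the eigenvalues of $A/w$ with respect to $g_\xi$, and set $G=0$ if $\ka\notin\Gamma_k$. Then $G$ is continuous and nondecreasing in $A$. The flow reads
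\[u_t=G(Du,D^2u)=\Phi/v>0,\qquad v=-\ip\nu E=(1-|Du|^2)^{-1/2},\]
where $E=(0,\dots,0,1)$.

If $\M_U$ is a self-expander, then $u(x,t)=\la(t)U(x/\la(t))$ decreases as $t\downarrow0$, and it is $1$-Lipschitz in $x$ with $u(0,t)\to0$. So it converges locally uniformly to the asymptotic cone $V$ of $U$. Thus $u$ is a solution with initial value $V$, and $U\geq V$. Weak $k$-convexity is preserved by locally uniform limits and by maxima, as usual for viscosity subsolutions. In particular, $V$ is weakly $k$-convex.

By a \emph{frame} we mean the coordinates obtained from a time-preserving isometry of $\R^{n,1}$. An entire $1$-Lipschitz graph is such a graph in every frame. Solutions and locally uniform convergence do not depend on the frame. Let $I^+(X)$ be the open future cone of $X$. For two sets $S,S'$ put
\[\tau(S,S')=\sup\big\{\sqrt{-\ip{Y-X}{Y-X}}:\ X\in S,\ Y\in S'\cap I^+(X)\big\},\]
with $\sup\emptyset=0$. The inequality $\tau(\M_{\tu},\M_u)\leq d$ is equivalent to
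\be\label{tau}
u(y)\leq\tu(x)+\sqrt{d^2+|x-y|^2}\quad\text{for all }x,y,
\ee
and also to the validity of $u\leq\tu+d$ in every frame.

Let $u$ be $1$-Lipschitz. For every $x$, the function $u(x+r\theta)-r$ decreases to $x\cdot\theta+\varphi_u(\theta)$ as $r\to\infty$. Hence $\varphi_u(\theta)=\inf_x(u(x)-x\cdot\theta)$ is upper semicontinuous, and \eqref{tau} implies $\varphi_u\leq\varphi_{\tu}$. Define
\[N_u(x)=\max_\theta\big(x\cdot\theta+\varphi_u(\theta)\big)\leq u(x).\]
By monotonicity in $r$ and compactness of the sphere,
\be\label{exit}
c>N_u(x_0)\quad\Longrightarrow\quad u(x)<c+|x-x_0|\ \text{ for all large }|x-x_0|.
\ee

\subsection{The comparison principle}

\begin{lemm}\label{comp}
Let $\al>0$, and let $u,\tu$ be locally uniform limits of solutions on $\R^n\times(0,\infty)$. If their graphs satisfy $\tau(\tilde\M_t,\M_t)\leq Ct^{1/(1+p)}$ for all $t>0$, then $u\leq\tu$.
\end{lemm}

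\begin{proof}
Otherwise, for some $T$ and some small $\delta>0$,
\[m=\sup_{0<t\leq T}\big(\tau(\tilde\M_t,\M_t)-\delta t\big)\in(0,\infty).\]
Let $\rho(t)=m+\delta t$. For small $\e>0$ choose $t_0\leq T$, $X\in\tilde\M_{t_0}$ and $Y\in\M_{t_0}\cap I^+(X)$ at Lorentzian distance greater than $\rho(t_0)-\e^3$. By hypothesis, $t_0$ is bounded below independently of $\e$. Pass to a frame in which $X=0$ and $Y$ lies on the vertical axis. On the set $|x|,|y|\leq\e$, $t_0-\e\leq t\leq t_0$ consider
\[Z=u(y,t)-\tu(x,t)-\sqrt{\rho(t)^2+|x-y|^2}-2\e\big(|x|^2+|y|^2+(t-t_0)^2\big).\]
We have $Z(0,0,t_0)>-\e^3$. By \eqref{tau}, $Z\leq-2\e^3$ where $|x|=\e$, $|y|=\e$ or $t=t_0-\e$. Replace $u,\tu$ by solutions that are sufficiently close to them. Then $Z$ still attains its maximum away from these faces.

At the maximum point $Du(y)$ and $D\tu(x)$ are $O(\e)$, and
\[D^2u(y)\leq(m^{-1}+4\e)I,\qquad D^2u(y)-8\e I\leq D^2\tu(x),\qquad u_t(y)-\tu_t(x)\geq\delta/2 .\]
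Since $\s_1>0$, the first inequality bounds $|D^2u(y)|$ independently of $\e$. Therefore
\[\delta/2\leq G\big(Du(y),D^2u(y)\big)-G\big(D\tu(x),D^2u(y)-8\e I\big).\]
The right side tends to $0$ with $\e$, because $G$ is uniformly continuous on compact sets. This is a contradiction.
\end{proof}

\begin{lemm}\label{uniqflow}
Let $\al>0$. Two solutions $u,\tu$ with the same initial value and with $\varphi_{u(\cdot,t)}=\varphi_{\tu(\cdot,t)}$ for all $t>0$ coincide.
\end{lemm}

\begin{proof}
Fix $T,\delta>0$ and $x_0$, and let $c=\tu(x_0,T)+\delta$. Then $c>N_{u(\cdot,T)}(x_0)$. Since $u$ increases in $t$, \eqref{exit} gives $u(x,t)<c+|x-x_0|$ for $t\leq T$ and $x$ outside a ball. The same inequality holds at $t=0$ for all $x$.

The hyperboloids $c+\sqrt{r(t)^2+|x-x_0|^2}$, with $r'=2(n/r)^p$ and $r(0)=\delta$, form a strict supersolution. By the maximum principle on the ball, they lie above $u$ for $t\leq T$. Letting $\delta\to0$ we obtain $\tau(\tilde\M_T,\M_T)\leq CT^{1/(1+p)}$. Lemma \ref{comp} gives $u\leq\tu$, and the roles of $u$ and $\tu$ can be exchanged.
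\end{proof}

\subsection{A universal $C^0$ estimate for $\al>k$}

\begin{lemm}\label{KO}
If $p<1$, every solution satisfies $\tau(\M_0,\M_t)\leq C(n,p)\,t^{1/(1+p)}$. In particular $\varphi_{u(\cdot,t)}=\varphi_{u(\cdot,0)}$ for all $t$.
\end{lemm}

\begin{proof}
Let $m=p/(1-p)$. Define a radial function $\psi$ on $\overline B_1$ by $\psi(0)=0$ and
\[\frac{\psi'}{\sqrt{1-\psi'^2}}=y(r):=r(1-r^2)^{-m}.\]
It is smooth in $B_1$ and $C^1$ on $\overline B_1$, with $\psi\geq0$ and $\psi'(1)=1$. Its principal curvatures $y'$ and $y/r$ are positive and at most $C(1-r^2)^{-m-1}$. Moreover $w=(1+y^2)^{-1/2}\leq C(1-r^2)^m$. Since $(m+1)p=m$, we get $G(D\psi,D^2\psi)<C_0(n,p)$ in $B_1$.

For $R,T>0$ consider
\[u(x,t)-u(0,0)-R-R\psi(x/R)-C_0R^{-p}t\qquad\text{on }\overline B_R\times[0,T].\]
This function is nonpositive at $t=0$. It has no maximum with $t>0$ and $|x|<R$, because the barrier is a strict supersolution. It has none with $t>0$ and $|x|=R$, because its outward derivative there is at most $|Du|-1<0$. So it is nonpositive.

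Taking $x=0$ and $R=T^{1/(1+p)}$ gives $u(0,T)-u(0,0)\leq(1+C_0)T^{1/(1+p)}$. This holds in every frame, which proves the estimate. The last claim follows from \eqref{tau} and $u_t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The solution $\la(t)U(x/\la(t))$ starts from the asymptotic cone of $U$ and has trace $\la(t)\varphi_U$. Apply Lemma \ref{uniqflow}, together with Lemma \ref{KO} if $\al>k$.
\end{proof}

\section{Solvability of the approximate problem}\label{approx}

\subsection{Smoothing of the initial data}
Convolution does not preserve $k$-convexity, because the condition depends on the gradient. The next lemma compensates for this. Let $\cK(\xi)$ be the closed convex cone of symmetric matrices whose eigenvalues with respect to $g_\xi$ lie in $\overline\Gamma_k$.

\begin{lemm}\label{matrix}
Given $K,\e>0$ and $r_0<1$, there is $\Lambda>0$ with the following property. If $|\xi|,|\xi'|\leq r_0$, $A\in\cK(\xi')$ and $A\geq-KI$, then
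\[\tilde A:=A+\Lambda(\xi'-\xi)\otimes(\xi'-\xi)+\e I\in\cK(\xi).\]
\end{lemm}

\begin{proof}
Let $K'=K/(1-r_0^2)$. The sets
\[O_M=\big\{a\in[-K',\infty]^n:\ (\min(a_i,M)+\e/2)_i\in\Gamma_k\big\}\]
are open and increase with $M$. They cover the closure of $\overline\Gamma_k\cap[-K',\infty)^n$ in the compact space $[-K',\infty]^n$. Indeed, if $a^j\to a$ with $a^j\in\overline\Gamma_k$, we can fix a large $j$ and then $M$ so that $\min(a_i,M)+\e/2>a_i^j$ for all $i$. Hence a single $O_M$, with $M\geq K'$, contains $\overline\Gamma_k\cap[-K',\infty)^n$.

Let $\zeta=\xi'-\xi$. For every $\delta>0$ we have $\pm(g_\xi-g_{\xi'})\leq\delta I+\delta^{-1}\zeta\otimes\zeta$. Take $\delta=\e/(2M)$ and $\Lambda=M/\delta$. Then
\[\tilde A-(\mu+\e/2)g_\xi\geq A-\mu g_{\xi'}\qquad\text{for }|\mu|\leq M.\]
Let $a_i\geq-K'$ be the ordered eigenvalues of $A$ with respect to $g_{\xi'}$. By the min-max principle, the $i$-th eigenvalue of $\tilde A$ with respect to $g_\xi$ is at least $\min(a_i,M)+\e/2$. The lemma follows.
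\end{proof}

\begin{lemm}\label{smooth}
Let $u_0$ be $1$-Lipschitz and weakly $k$-convex, and let $R,\delta>0$. There is a smooth, entire, spacelike, $k$-convex graph $\M_f$ that coincides with a hyperboloid outside a compact set and satisfies $|f-u_0|\leq4\delta$ on $B_R$. If $u_0$ is smooth and spacelike, we can also arrange $\|f-u_0\|_{C^2(B_R)}\leq4\delta$.
\end{lemm}

\begin{proof}
\emph{Step 1: attaching an end.} Let
\[q(\xi)=\max_{|y|\leq R+2}\big(y\cdot\xi-u_0(y)\big),\qquad H(x)=\delta+\max_{|\xi|=1-\e}\big(x\cdot\xi-q(\xi)\big).\]
The function $H$ is convex and $(1-\e)$-Lipschitz, and $H\leq u_0+\delta$ on $B_{R+2}$. For $R_1$ large and $|\theta|=1$,
\[u_0(R_1\theta)\leq\min_{|y|\leq R+2}\big(u_0(y)+|R_1\theta-y|\big)\leq R_1-q(\theta)+\delta/2,\]
while $H(R_1\theta)\geq R_1-q(\theta)+\delta-\e(R_1+R+2)$. So $H>u_0$ on $\p B_{R_1}$ if $\e$ is small.

Let $u_1=\max(u_0,H)$ in $B_{R_1}$ and $u_1=H$ outside. Let $u_2=\max(u_1,\sqrt{1+|x|^2}-b)$, with $b$ so large that $u_2=u_1$ on $B_{R+2}$. Then $u_2$ is $1$-Lipschitz and weakly $k$-convex, it is within $\delta$ of $u_0$ on $B_{R+2}$, and it equals $\sqrt{1+|x|^2}-b$ outside a compact set.

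If $u_0$ is smooth and spacelike, we may assume $\delta+\e<1-\sup_{B_{R+2}}|Du_0|$. Taking $y=x+\xi/|\xi|$ in the definition of $q$ shows that $H<u_0$ on $B_{R+1}$. So $u_2=u_0$ there.

\emph{Step 2: sup-convolution.} For $0<d<\min(\delta,1)$ let
\[u_3(x)=\sup_y\big(u_2(y)-\sqrt{d^2+|x-y|^2}\big).\]
Then $u_2-d\leq u_3\leq u_2$ and $u_3\geq\sqrt{(1-d)^2+|x|^2}-b$. As $|y|\to\infty$, the expression under the supremum is at most $|x|-b+o(1)$. So the supremum is attained, at points that stay bounded when $x$ does.

It follows that $u_3$ is weakly $k$-convex, that $D^2u_3\geq-I/d$, and that $|Du_3|$ is locally bounded away from $1$. For large $|x|$ the maximizers lie where $u_2$ is the hyperboloid. Hence $u_3=\sqrt{(1-d)^2+|x|^2}-b$ outside some ball $B_{R_2}$, $R_2>R+2$.

In the smooth case the maximizers tend to $x$ as $d\to0$, uniformly for $x\in B_{R+1/2}$. There $\M_{u_3}$ is a parallel hypersurface of $\M_{u_0}$, and $u_3\to u_0$ smoothly.

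\emph{Step 3: mollification.} Let $\rho_r$ be a standard mollifier of radius $r<1$, and put
\[u_4=\Lambda^{-1}\log\big(\rho_r*e^{\Lambda u_3}\big).\]
Let $\mu_x$ be the probability measure proportional to $\rho_r(x-y)e^{\Lambda u_3(y)}dy$. Then $\xi:=Du_4(x)=\int Du_3\,d\mu_x$. The singular part of the Hessian of $u_3$ is nonnegative, so
\[D^2u_4(x)\geq\int\big(D^2u_3+\Lambda(Du_3-\xi)\otimes(Du_3-\xi)\big)\,d\mu_x .\]
Here $D^2u_3$ is the pointwise Hessian, which exists almost everywhere by Alexandrov's theorem and belongs to $\cK(Du_3)$.

Given $\e>0$, Lemma \ref{matrix} and the convexity of $\cK(\xi)$ provide $\Lambda$, independent of $r$, such that
\be\label{almost}
\ka[\M_{u_4}]+\e(1,\dots,1)\in\overline\Gamma_k\quad\text{over }B_{R_2+4}.
\ee
As $r\to0$ we have $u_4\to u_3$ uniformly, and locally smoothly wherever $u_3$ is smooth.

\emph{Step 4: a conformal correction.} The special conformal map
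\[X\mapsto\frac{X+\e\ip XXE}{\Theta},\qquad \Theta=1+2\e\ip XE-\e^2\ip XX,\]
pulls the metric back to $\Theta^{-2}$ times itself. It therefore preserves spacelikeness, and changes each principal curvature to
\[\Theta\ka_i-\p_\nu\Theta=\Theta\ka_i+2\e v+2\e^2\ip X\nu .\]
Over $B_{R_2+4}$ we have $|\ip X\nu|\leq Cv$. So for small $\e$ this equals $\Theta(\ka_i+c)$ with $c>\e$, and by \eqref{almost} the image of $\M_{u_4}$ is $k$-convex. The map is $O(\e)$-close to the identity on bounded sets, with all derivatives. Hence the image contains the graph of a smooth function $u_5$ over $B_{R_2+3}$.

We choose $d$ small, then $\e$ small, then $\Lambda$, and then $r$ small. In this way $u_5$ is uniformly close to $u_3$. It is $C^2$-close to $u_3$ on the annulus $R_2+1\leq|x|\leq R_2+2$, and also on $B_R$ in the smooth case. On the annulus $u_3$ is a hyperboloid, so interpolating there between $u_5$ and $u_3$ with a fixed cutoff preserves strict convexity and spacelikeness. This gives $f$.
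\end{proof}

\subsection{Cocompact flows}
From now until the end of Section \ref{local} we assume $p\leq1$, so that $\Phi$ is concave. Let $\cL=\p_t-\Phi^{ij}\nabla_i\nabla_j$ in the parametrization \eqref{flow}. We regard $u=-\ip XE$ as a function on $\M_t$. Then $|\nabla u|^2=v^2-1$ and $v_i=\ka_iu_i$. For a fixed point $P$, the standard evolution equations (compare \cite{WX2}) are
\be\label{evol}
\begin{gathered}
\cL u=(1-p)\Phi v,\qquad \cL v=-\cA v,\qquad \cL\Phi=-\cA\Phi,\\
\cL\ip{X-P}{X-P}=2(1-p)\Phi\ip{X-P}\nu-2\cT,\\
\cL h^1_1=-\cA\ka_1-(1-p)\Phi\ka_1^2+\Phi^{ij,rs}h_{ij1}h_{rs1}.
\end{gathered}
\ee
The support function $s=-\ip X\nu$ satisfies $\cL s=(1+p)\Phi-\cA s$.

We call a solution \emph{tame} if
\be\label{tame}
\Phi\leq(n^2/t)^{p/(1+p)}.
\ee
This condition is invariant under isometries and under the scaling
\be\label{scale}
u^\mu(x,t)=\mu^{-1}u(\mu x,\mu^{1+p}t).
\ee
In every frame $u_t\leq\Phi$. So a tame solution satisfies, for $t'<t$ and every point $P$,
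\be\label{tame2}
\begin{gathered}
0\leq u(x,t)-u(x,t')\leq2n(t-t')^{1/(1+p)},\\
\tau(P,\M_t)\leq\tau(P,\M_0)+2nt^{1/(1+p)}.
\end{gathered}
\ee
In particular $\tau(\M_0,\M_t)\leq2nt^{1/(1+p)}$ and $\varphi_{u(\cdot,t)}=\varphi_{u(\cdot,0)}$.

\begin{prop}\label{cocpt}
Let $u_0$ be $1$-Lipschitz and weakly $k$-convex. There are tame solutions $u^j$, smooth and $k$-convex up to $t=0$, with $u^j(\cdot,0)\to u_0$ locally uniformly. If $u_0$ is smooth and spacelike, the convergence is in $C^2_{loc}$. If $u_0$ is convex, the $u^j$ can be taken convex in $x$.
\end{prop}

\begin{proof}
Take $f$ from Lemma \ref{smooth} with $R=j$ and $\delta=1/j$. Move the origin to the center of the hyperboloid that forms the end of $\M_f$. Since $f(x)-x\cdot\theta$ decreases strictly to $0$ along every line of direction $\theta$, we have $\M_f\subset I^+(0)$. Thus $\M_f$ is a radial graph over $\mathbb H^n$, and its radial function is constant outside a ball. We enlarge this ball to contain the directions of the graph over $B_j$.

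The ball embeds isometrically in a closed hyperbolic manifold $\mathbb H^n/\Pi$. Indeed, cocompact lattices exist \cite{Bor} and are residually finite, so there are closed hyperbolic manifolds of arbitrarily large injectivity radius. Repeat the radial function $\Pi$-periodically. The result is a $\Pi$-invariant, entire, spacelike, $k$-convex hypersurface that agrees with $\M_f$ over $B_j$.

As in \cite{ACFM}, its flow is a parabolic equation on the closed manifold $\mathbb H^n/\Pi$, and it exists for a short time. By \eqref{evol} and the maximum principle, the maxima of $\ka_1$ and of $s/\Phi-(1+p)t$ do not increase. Also $s\geq\sqrt{-\ip XX}$, and the right side increases along the flow. Hence on finite time intervals $s$ and $\Phi$ lie between positive constants. So the radial graph stays uniformly spacelike, and $\ka$ stays in a compact subset of $\Gamma_k$. The Evans--Krylov and Schauder estimates \cite{Kry} give existence for all time. By \eqref{alg} and \eqref{TA},
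\[\cL\Phi\leq-pn^{-2}\Phi^{2+1/p},\]
and comparison with the ordinary differential equation gives \eqref{tame}.

If $u_0$ is convex, we apply Lemma \ref{smooth} with $n$ in place of $k$, so that the initial hypersurface is strictly convex. While it stays so, parametrize it by its Gauss map. The Codazzi tensor $r=s\bar g-\bar\nabla^2s$ on $\mathbb H^n$ has eigenvalues $1/\ka_i$, and $\p_ts=-\Psi(r)$. Here $\Psi=-(\s_n/\s_{n-k})^{-p/k}$ is concave and increasing, with $\sum\Psi^{ii}=\cA$. At a maximum of the largest eigenvalue $r_{11}$, the identity $\bar\nabla_{11}r_{ii}=\bar\nabla_{ii}r_{11}+r_{11}-r_{ii}$ gives
\[\p_tr_{11}=\bar\nabla_{11}\Psi+\Phi\leq\cA r_{11}+\Phi .\]
Since $\cA$ and $\Phi$ are bounded on finite time intervals, so is $r$. Thus strict convexity persists.
\end{proof}

\section{Local a priori estimates}\label{local}

In this section $u^j$ are tame solutions with exponents $p_j\in[p_0,1]$, where $p_0>0$. Their initial values converge locally uniformly to a function $u_0$ with $u_0(x)\to+\infty$ as $|x|\to\infty$. By \eqref{tame2}, the $u^j$ are locally bounded and equicontinuous. Some of the estimates need one of the following hypotheses.
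\begin{enumerate}
\item[(A)] $p_j=p<1$.
\item[(B)] $p_j=1$, each $u^j$ is smooth up to $t=0$, $\M_{u_0}$ is smooth, spacelike and $k$-convex, and $u^j(\cdot,0)\to u_0$ in $C^2_{loc}$.
\item[(C)] Each $u^j$ is the flow of a self-expander with asymptotic cone $u_0$.
\end{enumerate}
All statements are meant for large $j$, with constants independent of $j$. We usually omit the index $j$.

\subsection{Local $C^0$ estimates}
The initial graph may contain null rays. We first show that the flow leaves them at once.

\begin{lemm}\label{lift}
For every $x_0$ and $t_0>0$ we have $\liminf_j u^j(x_0,t_0)>N_{u_0}(x_0)$.
\end{lemm}

\begin{proof}
Since $u^j$ increases in $t$, we may assume $u_0(x_0)=N_{u_0}(x_0)$. After a translation, $x_0=0$, $u_0(0)=0$ and $u_0\geq x\cdot\theta$ for some unit vector $\theta$. Let $m=-\min u_0$ and $\beta=(m+3)/t_0$. Choose $R$ with $u_0\geq3$ on $\p B_R$, and $a>0$ with $aR^2\leq1$ and $aR\leq1/4$. For small $\delta>0$ set
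\[\ell(x,t)=(1-\delta)\,x\cdot\theta+\delta\big(a|x|^2-m-2+\beta t\big).\]
Because $u_0\geq(1-\delta)x\cdot\theta+\delta u_0$, we have $\ell\leq u_0-\delta$ on the parabolic boundary of $B_R\times(0,t_0]$.

In $B_R$, the function $w^2=1-|D\ell|^2$ lies between $\delta/2$ and $3\delta$. Maclaurin's inequality gives
\[G(D\ell,D^2\ell)\geq w^{1-p-2p/n}(2a\delta)^p\geq c\,\delta^{\frac{1+p}2-\frac pn}\geq c\,\delta^{1-\frac1{2n}}.\]
For small $\delta$ this exceeds $\ell_t=\beta\delta$. So $\ell$ is a strict subsolution, and $u^j(0,t_0)\geq\ell(0,t_0)=\delta$ for large $j$.
\end{proof}

\subsection{Local $C^1$ estimates}
The use of a negative principal curvature at the maximum point goes back to Bartnik \cite{Bar} and Bayard \cite{Bay06}. Shi and Zhang \cite{SZ} proved a related estimate for an elliptic $\s_k$ equation.

\begin{lemm}\label{grad}
The functions $v^j$ are uniformly bounded on compact subsets of $\R^n\times(0,\infty)$. Under (B), the same holds on compact subsets of $\R^n\times[0,\infty)$.
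\end{lemm}

\begin{proof}
Fix $x_0$ and $0<t_0<T$. By Lemma \ref{lift} there are $c_0>N_{u_0}(x_0)$ and $\delta>0$ such that $u(x_0,t)\geq c_0+4\delta$ for $t\geq t_0$. Let $P'=(x_0,c_0)$ and $P=P'+\delta E$.

By \eqref{exit}, $u_0<c_0+|x-x_0|$ on some sphere about $x_0$. The same then holds for $u^j(\cdot,0)$, on this sphere and outside it. So $\tau(P',\M_0)\leq C$, and \eqref{tame2} gives $\tau(P',\M_t)\leq D$ for $t\leq T$. If $X\in\M_t\cap I^+(P)$ and $X-P'=(y,h)$, then $\delta h\leq h^2-|y|^2\leq D^2$. Hence $Y=X-P$ satisfies $Y_{n+1}\leq R:=D^2/\delta$ on $\M_t\cap I^+(P)$.

On this set let
\[\eta=-\ip YY-\delta^2,\qquad b=-\ip Y\nu .\]
We have $\eta\geq2\delta^2$ over $B_\delta(x_0)$ for $t\geq t_0$. Where $\eta>0$, we have $b\geq\delta^2v/(2R)$ and $\eta\leq R^2$. Decomposing $Y$ and $E$ into tangential and normal parts gives
\be\label{g1}
|\nabla\eta|\leq2b,\qquad \tfrac12\sum\eta_iu_i=bv-Y_{n+1}.
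\ee

Let $K=8n$. Consider a maximum point of
\[Q=\tfrac12\log(t-t_0)+K\log\eta+\log v\qquad\text{on }\{\eta>0,\ t_0<t\leq T\}.\]
If $bv\leq2R$ there, then $Q\leq C$. So assume $bv>2R$. At this point
\be\label{g2}
\ka_iu_i/v=-K\eta_i/\eta .
\ee
Write $a_i=\Phi^{ii}\ka_i^2$ and $\omega_i=u_i^2/v^2$, so that $\sum a_i=\cA$ and $\sum\omega_i<1$. By \eqref{evol} and \eqref{g2},
\be\label{g3}
0\leq\cL Q=\frac1{2(t-t_0)}+\frac{2K}\eta\big((1-p)\Phi b+\cT\big)-\cA+\Big(1+\frac1K\Big)\sum a_i\omega_i .
\ee
From \eqref{g1} and \eqref{g2} we get $\sum\ka_i\omega_i\leq-Kb/\eta$. Hence $\ka_n\leq-Kb/\eta$, and
\be\label{g4}
\cA\geq\Phi^{nn}\ka_n^2\geq\frac{K^2b^2}{n\eta^2}\,\cT .
\ee

We claim that $\sum a_i\omega_i\leq(1-\frac1{4n})\cA$. This is clear if all $\omega_i<3/4$. Suppose $\omega_l\geq3/4$. Then $\sum_{i\neq l}u_i^2\leq v^2/4$, and \eqref{g1} gives $\frac12\eta_lu_l\geq\frac12bv-R>0$. By \eqref{g2}, $\ka_l<0$. Since $\sum\Phi^{ii}\ka_i>0$, and $\Phi^{ii}\leq\Phi^{ll}$ whenever $\ka_i>0$,
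\[(\Phi^{ll}\ka_l)^2\leq\Big(\sum_{\ka_i>0}\Phi^{ii}\ka_i\Big)^2\leq n\Phi^{ll}(\cA-a_l).\]
Thus $a_l\leq\frac n{n+1}\cA$. Therefore
\[\sum a_i\omega_i\leq a_l\omega_l+(\cA-a_l)(1-\omega_l)\leq\max\{a_l,\cA/2\},\]
which proves the claim.

By the claim, the last two terms of \eqref{g3} add up to at most $-\cA/(8n)$. By \eqref{tame}, $\Phi\leq C$ for $t\geq t_0$. So \eqref{TA} gives $\cT\geq c$ and $(1-p)\Phi\leq C\cT$. Using \eqref{g4} and $b\geq c$ we obtain
\[\frac{b^2}{\eta^2}\leq C\Big(\frac1{t-t_0}+\frac b\eta\Big).\]
Hence $(t-t_0)^{1/2}v\leq C$ at the maximum point, and $Q\leq C$ everywhere. This bounds $v$ on $B_\delta(x_0)\times[2t_0,T]$.

Under (B) we have $u_0>N_{u_0}$, since $u_0$ is spacelike. So we may take $t_0=0$ and omit the first term of $Q$. As $p=1$, the inequalities $\cT\geq c$ and $(1-p)\Phi\leq C\cT$ hold with no bound on $\Phi$. The maximum of $Q$ is then either bounded as above or attained at $t=0$.
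\end{proof}

\subsection{Local lower bound for the speed}
Our test function is a variant of the one used for convex solutions in \cite{WX2}. The term $\e\ip XX$ in the cutoff produces a good multiple of $\cT$.

\begin{lemm}\label{speed}
Under (A), (B) or (C), the speeds $\Phi^j$ have a uniform positive lower bound on compact subsets of $\R^n\times(0,\infty)$.
\end{lemm}

\begin{proof}
Fix a compact set $S\subset\R^n$ and $0<t_0<T$. Under (B) take $t_0=0$. Choose $L$ with $u\leq L-1$ on $S\times[0,T]$, and $B_R\supset S$ with $u\geq L+1$ on $\p B_R\times[0,T]$. By Lemma \ref{grad}, $v\leq A$ on $B_R\times[t_0,T]$. Put
\[z=\ip XX,\qquad \eta=L-u+\e z,\]
where $\e>0$ is so small that $\e|z|\leq1/2$ and $2\e|\ip X\nu|\leq v$ over $B_R\times[0,T]$. Then $\eta\geq1/2$ over $S$ and $\eta<0$ over $\p B_R$. By \eqref{evol}, $\cL\eta\leq-2\e\cT$.

Let $\delta=1/(8A^2)$ and $\gamma\geq2/\delta$. On the part of $\{\eta>0\}$ over $B_R$ consider
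\[Q=\gamma\log\eta-\log\Phi+2v .\]
Where $\nabla Q=0$, the inequality $(a+b)^2\geq\delta a^2-2\delta b^2$ and $v_i^2\leq A^2\ka_i^2$ give
\[\frac{\Phi_i^2}{\Phi^2}=\Big(\frac{\gamma\eta_i}\eta+2v_i\Big)^2\geq\delta\gamma^2\frac{\eta_i^2}{\eta^2}-\ka_i^2 .\]
At such a point
\be\label{s1}
\begin{aligned}
\cL Q&=\gamma\frac{\cL\eta}\eta+\gamma\Phi^{ii}\frac{\eta_i^2}{\eta^2}+\cA-\Phi^{ii}\frac{\Phi_i^2}{\Phi^2}-2v\cA\\
&\leq-\frac\gamma\eta\Big(2\e\cT+\frac{\delta\gamma}{2\eta}\Phi^{ii}\eta_i^2\Big).
\end{aligned}
\ee
In each case it is enough to bound $Q$ from above for times away from $t_0$.

\emph{Case (A).} At a maximum of $Q+\frac p{1-p}\log(t-t_0)$, \eqref{s1} gives $pF^{p-1}\leq\cT\leq C/(t-t_0)$. That is, $\Phi\geq c(t-t_0)^{p/(1-p)}$. So this maximum is bounded.

\emph{Case (B).} By \eqref{s1}, the maximum of $Q$ is attained at $t=0$, where it is bounded.

\emph{Case (C).} By self-similarity it is enough to work on the self-expander $\M_U$, that is, at the time when $\la=\la'=1$. There $\Phi=-\ip X\nu=v(U-x\cdot DU)$.

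First we show that $U\geq c_0>0$. Choose $0<a\leq1/4$ with $U\geq u_0\geq2a|x|$. Let $x_1$ minimize $U-a|x|^2$ on $\overline B_1$. If $|x_1|=1$, then $U(0)\geq a$. Otherwise $DU(x_1)=2ax_1$ and $D^2U(x_1)\geq2aI$, so
\[U(0)\geq U(x_1)-2a|x_1|^2=G(DU,D^2U)(x_1)\geq c .\]
Since $U$ is $1$-Lipschitz and $U\geq2a|x|$, the bound $U\geq c_0$ follows.

Next, $|X^\top|^2=z+\Phi^2$ and
\[\ip X{\nabla\eta}=-u+\Phi v+2\e(z+\Phi^2).\]
So if $\e$ is fixed small enough, there is $c_1\in(0,1]$ such that $|\nabla\eta|\geq c$ at all points over $B_R$ where $\Phi\leq c_1$.

Extend $Q$ from $\M_U$ to the flow so that it is constant along homotheties:
\[\tilde Q=\gamma\log\big(L-u/\la+\e z/\la^2\big)-\log(\la^p\Phi)+2v .\]
At a maximum point of $Q$ on $\M_U$ we have $0\leq\cL\tilde Q=\cL Q+\gamma(u-2\e z)/\eta-p$. By \eqref{s1},
\[2\e\cT+\frac{\delta\gamma}{2\eta}\Phi^{ii}\eta_i^2\leq C,\]
with $C$ independent of $\gamma$. Suppose $\Phi\leq c_1$ at this point. Then $\Phi^{ii}\geq p_0F^{ii}$, so \eqref{det} and $\cT\leq C$ give $\Phi^{ii}\geq c$ for every $i$. As $|\nabla\eta|\geq c$ and $\eta\leq C$, we get $\gamma\leq C$. We fix $\gamma$ larger than this constant. Then $\Phi>c_1$ at the maximum point, and $Q\leq C$.
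\end{proof}

\subsection{Local $C^2$ estimates}
Here $p\leq1$ takes the place of convexity. For such $p$, the term $-(1-p)\Phi\ka_1^2$ in \eqref{evol} has the good sign, so the test function needs no factor depending on $v$. We divide the indices as Sheng, Urbas and Wang do in \cite{SUW}.

\begin{lemm}\label{curv}
Under (A), (B) or (C), the principal curvatures of $u^j$ are uniformly bounded on compact subsets of $\R^n\times(0,\infty)$.
\end{lemm}

\begin{proof}
Choose $S,L,R$ and $0<t_0<T$ as in the previous proof. On $B_R\times[t_0,T]$ we now know that $v\leq A$ and $\Phi\geq c$. Let $\eta=L-u$, so that $\cL\eta\leq0$ and $|\nabla\eta|\leq A$. Consider a maximum point of
\[\log(t-t_0)+2\log\eta+\log\ka_1 .\]
As usual, we may replace $\ka_1$ by $h_{11}/g_{11}$ near this point. There $h_{11i}/\ka_1=-2\eta_i/\eta$. Let
\[J=\{i:\ \Phi^{ii}\geq10\,\Phi^{11}\text{ and }\ka_i\geq-\ka_1/10\}.\]
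Concavity and the Codazzi equations give
\[\frac1{\ka_1}\Phi^{ij,rs}h_{ij1}h_{rs1}\leq-\frac2{\ka_1}\sum_{i\in J}\frac{\Phi^{ii}-\Phi^{11}}{\ka_1-\ka_i}h_{11i}^2\leq-\frac{72}{11}\sum_{i\in J}\Phi^{ii}\frac{\eta_i^2}{\eta^2}.\]
For $i\notin J$ we have $\Phi^{ii}\ka_1^2\leq100\cA$. So \eqref{evol} yields
\[
\begin{aligned}
0&\leq\frac1{t-t_0}-\cA+6\sum_i\Phi^{ii}\frac{\eta_i^2}{\eta^2}-\frac{72}{11}\sum_{i\in J}\Phi^{ii}\frac{\eta_i^2}{\eta^2}\\
&\leq\frac1{t-t_0}-\cA+\frac{600A^2}{\eta^2\ka_1^2}\,\cA .
\end{aligned}
\]
Thus either $\eta^2\ka_1^2\leq1200A^2$ or $\cA\leq2/(t-t_0)$. In the second case, \eqref{TA} and $\Phi\geq c$ give $(t-t_0)\ka_1\leq C$. In both cases $(t-t_0)\eta^2\ka_1\leq C$. Since $\s_1>0$, this bounds all the curvatures.
\end{proof}

By Lemmas \ref{grad}, \ref{speed} and \ref{curv}, on compact sets the equation $u_t=G(Du,D^2u)$ is uniformly parabolic along $u^j$, and it is concave in $D^2u$. The Evans--Krylov and Schauder estimates \cite{Kry} now give the following.

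\begin{prop}\label{compact}
Under (A), (B) or (C), a subsequence of $u^j$ converges to a tame solution with initial value $u_0$ and exponent $\lim p_j$. The convergence is locally uniform for $t\geq0$ and locally smooth for $t>0$.
\end{prop}

\section{$\s_k$ curvature self-expanders and convergence of the flow}\label{final}

We work in a frame in which the given proper function tends to $+\infty$.

\begin{proof}[Proof of Theorem \ref{thm3} (1)]
Apply Proposition \ref{compact} to the solutions of Proposition \ref{cocpt}, using (A) if $\al>k$ and (B) if $\al=k$. The limit is a tame solution, so its trace is constant in time. It is convex if $u_0$ is. The uniqueness statements follow from Lemmas \ref{uniqflow} and \ref{KO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{The case $\al>k$.} Let $u$ be the tame solution with initial value $V$. The rescalings \eqref{scale} have the same initial value, so they all equal $u$. Hence $u(x,t)=\la(t)U(x/\la(t))$, where $\M_U$ is a self-expander with asymptotic cone $V$ and $\varphi_U=\varphi_V$.

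Conversely, if a self-expander $\M_U$ has asymptotic cone $V$, then $V\leq U\leq V+C$ in every frame, by Lemma \ref{KO}. So $U$ is proper if and only if $V$ is. Together with Theorem \ref{thm1}, this proves the bijection.

\emph{The case $\al=k$.} Let $p_j\uparrow1$, and let $u^j$ be the self-similar solutions just constructed from $V$. They satisfy (C). Their limit in Proposition \ref{compact} is a tame self-similar solution with $p=1$ and initial value $V$. This gives the self-expander, which is unique by Theorem \ref{thm1}.

\emph{Strict convexity.} If $V$ is convex, then $U$ is convex by construction. It solves
\[G(DU,D^2U)-U+x\cdot DU=0.\]
For fixed $\xi$, the function $G(\xi,A^{-1})-U+x\cdot\xi$ is convex in $(A,U,x)$ for $A>0$, because $(\s_n/\s_{n-k})^{1/k}$ is concave and positive. For a convex solution of an elliptic equation with this property, the Hessian has constant rank, by the theorem of Bian and Guan \cite{BG}. Since $U\to\infty$, the function $U-a|x|^2$ has a local minimum for small $a>0$. So the rank is $n$.

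\emph{The case $\al<k$.} Let $V=\frac12\max_i|x_i|$, and suppose that some solution $u$ has initial value $V$. In a suitable frame, $u(\cdot,0)=0$ on a ball $\overline B_r$. Let $q=2p/(p-1)>2$ and $\psi=a(t)|x|^q$, with $a(0)>0$ small. As long as $|D\psi|\leq1/2$ on $B_r$,
\[G(D\psi,D^2\psi)\leq C\big(a|x|^{q-2}\big)^p=Ca^p|x|^q .\]
So $\psi$ is a supersolution for a short time if $a'=Ca^p$. By continuity, $u\leq\psi$ on $\p B_r$ for a short time. Comparing $u$ with $\psi+\e(1+t)$ and letting $\e\to0$, we get $u(0,t)\leq0$ for small $t$. This contradicts $u_t>0$. In particular, no self-expander has the asymptotic cone $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The asymptotic cone $V$ of a convex function $U$ is the support function of $\Omega=\overline{DU(\R^n)}$. So the map is injective by Theorem \ref{thm1}.

Let $m=\dim\Omega$. The graph of $V$ is invariant under translations by the $(n-m)$-dimensional subspace of $\R^{n,1}$ orthogonal to $\Omega\times\{1\}$. By the uniqueness of the flow starting from $V$, so is $\M_U$. Hence at most $m$ principal curvatures are nonzero, and $m\geq k$.

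Conversely, let $\Omega\subset\overline B_1$ be closed and convex, of dimension $m\geq k$. Its relative interior lies in $B_1$, and the Lorentz group acts projectively on $\overline B_1$ and transitively on $B_1$. So we may assume that $\Omega$ is a neighborhood of $0$ in $\R^m\times\{0\}$. Its support function is then a proper convex cone on $\R^m$. Theorem \ref{thm2} gives a convex self-expander in $\R^{m,1}$ with this cone. Its product with $\R^{n-m}$ is the required self-expander.

Finally, $n$-convex hypersurfaces are convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (2)]
Let $u^\mu$ be the rescalings \eqref{scale}, and let $t_*=1/(1+p)$. For $\mu=\la(t)$, the graph of $u^\mu(\cdot,t_*)$ is $\M_t/\la(t)$.

Suppose that $u_0$ has a proper asymptotic cone $V$. This cone is weakly $k$-convex. Let $\bar u$ be the tame self-similar solution with initial value $V$. The $u^\mu$ are tame, and $u^\mu(\cdot,0)\to V$ locally uniformly. By \eqref{tame2}, every sequence $\mu_j\to\infty$ has a subsequence along which $u^{\mu_j}$ converges locally uniformly to some $u^\infty$.

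At time $t$, both $u^\infty$ and $\bar u$ lie above $V$, at Lorentzian distance at most $2nt^{1/(1+p)}$ from $\M_V$. So their distance from each other, in either order, obeys the same bound. Lemma \ref{comp} gives $u^\infty=\bar u$. Thus $u^\mu\to\bar u$ locally uniformly.

If $p<1$, the convergence is locally smooth by Proposition \ref{compact}. If $p=1$, we use Y.~Wang's parabolic version \cite[Corollary 1.2]{Wan} of Savin's small perturbation theorem. It concerns a degenerate parabolic equation that is smooth and uniformly parabolic near the $2$-jets of a smooth solution $\bar u$. It states that every solution that is sufficiently close to $\bar u$ in $C^0$ satisfies a uniform interior parabolic $C^{2,\beta}$ estimate, $0<\beta<1$. By Lemma \ref{grad}, $|Du^\mu|$ stays locally away from $1$. So we can multiply $G$ by a cutoff in the gradient variable and apply this theorem. It gives $C^2_{loc}$ convergence, and the Schauder estimates give smooth convergence.

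Finally, suppose that $\M_t/\la(t)$ converges locally uniformly. Since
\[u^\mu(x,t)=\la(t)\,u^{\mu\la(t)}\big(x/\la(t),t_*\big),\]
the functions $u^\mu(\cdot,t)$ converge as $\mu\to\infty$, for each $t>0$. By \eqref{tame2}, they differ from $u^\mu(\cdot,0)$ by at most $2nt^{1/(1+p)}$. Letting $t\to0$, we see that $u_0(\mu x)/\mu$ converges. So $u_0$ has an asymptotic cone.
\end{proof}

\end{document}
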